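\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}

\def\E{\mathcal E}
\def\C{\mathcal C}
\def\N{\mathcal N}
\def\F{\mathbb F}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\p{\mathfrak p}
\def\Lie{\mathcal L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Reducibility of zero curvature representations over coverings
and the nonlocal terms of recursion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an irreducible zero curvature representation reduces to a
subalgebra over a covering if and only if that covering covers the generalized
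Riccati covering. This yields the exact number of nonlocal variables needed to
convert a recursion operator from Guthrie's to Olver's form. We also settle,
for evolution systems, the conjecture of Baran and Marvan that the nonlocal
terms of a recursion operator are a linearized zero curvature representation.
It holds precisely when the denominator of the operator is integrable, hence
for all operators that generate a dense commuting hierarchy, and it fails in
general.
\end{abstract}

\section{Introduction}

A zero curvature representation (ZCR) is evidence of integrability only if it
is nondegenerate, since one conservation law is enough to manufacture a Lax
pair~\cite{CN}. Marvan~\cite{M} proposed to regard a ZCR as degenerate when a
gauge transformation takes it into a solvable algebra. He proved that such a
ZCR is trivialized by a chain of conservation laws, and that the reduction
exists exactly when a generalized Riccati covering has a section. When there is
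no section, one can pass to the Riccati covering itself. In this way he
converted recursion operators from Guthrie's form~\cite{G} to the
integro-differential form of Olver~\cite{O}.

This leaves open which other coverings do the same job, and whether a smaller
or an abelian one might suffice. In Sect.~\ref{s:red} we extend the criterion
to arbitrary coverings. An irreducible $\g$-valued ZCR reduces to $\h\subset\g$
over a covering if and only if that covering maps \emph{submersively} to the
Riccati covering with fibre $G/H$ (Proposition~\ref{main}). So the reduction
costs exactly $\dim\g-\dim\h$ nonlocal variables, and the cheapest covering is
unique. Moreover, no chain of conservation laws makes a non-solvable
irreducible ZCR triangular (Proposition~\ref{abelian}). The closest earlier
result is due to Igonin~\cite{I}: for equations possessing fundamental
algebras, morphisms of irreducible coverings have open image. We need no such
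algebras. The statement on chains is a counterpart of the theorem on
Liouvillian extensions in Picard--Vessiot theory~\cite{PS}.

Sect.~\ref{s:ro} deals with recursion operators of evolution systems. The
conversion procedure of~\cite{M} assumes that the pseudopotentials of the
operator satisfy
\begin{equation}\label{W}
W_x=[A,W]+\ell_A[U],\qquad W_t=[B,W]+\ell_B[U]
\end{equation}
for some ZCR $A\,dx+B\,dt$. This form had been observed in
examples~\cite{M,MS}. Baran and Marvan~\cite{BM} conjectured that every
recursion operator has it; we follow the formulation
in~\cite[Conjecture~1]{M2}. To our knowledge the conjecture has remained open.
We prove that it holds for $R=LK^{-1}$, written in lowest terms, if and only if
$K$ is integrable in the sense of Carpentier~\cite{C}. The Lie algebra and the
ZCR are then determined by $R$ (Proposition~\ref{criterion}). The condition
holds for $R$ and for all $(R-\lambda)^{-1}$ whenever $R$ generates a dense
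commuting hierarchy, and also under a coprimality assumption that involves no
hierarchy (Propositions~\ref{hierarchy} and~\ref{coprime}). In general the
conjecture is false, even for hereditary operators of scalar third-order
equations (Example~\ref{counter}).

Operators whose images are closed under commutation were studied
in~\cite{ZS,KL,C}. Carpentier proved, in the scalar case, that commuting
hierarchies lead to integrable operators. He also showed that the coefficients
$q_i$ in the nonlocal part $\sum p_iD^{-1}q_i$ of an integrable weakly nonlocal
operator are variational derivatives. The latter result corresponds to the case
of abelian $\g$ below.

Finally, we find the least number of nonlocal variables needed to write a given
recursion operator with at most $s$ nested integrations
(Proposition~\ref{conversion}). Constructions such as those in~\cite{M,S} give
only upper bounds. When the conjecture holds and no nonlocal coefficients are
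allowed, the weakly nonlocal, nested and factorized forms exist exactly when
$\g$ is abelian, nilpotent and solvable, respectively.

\section{Preliminaries}

Let $\E$ be an infinitely prolonged system in two independent variables $x,t$,
regular in the usual sense, with total derivatives $D_x,D_t$. Functions are
complex-analytic and depend on finitely many coordinates. All assertions are
local and concern generic points, so the domain may be shrunk finitely many
times. We write $\F$ for the field of meromorphic functions on the domain.
Coverings~\cite{KV} are finite-dimensional. As in~\cite{M}, a covering is
\emph{abelian} if it is built in steps, each of which adjoins the potential of
a conservation law of the preceding equation.

Let $\C$ be the $\F$-space of contact one-forms on $\E$. It is spanned by the
forms $\delta a=\ell_a[U]$, $a\in\F$, where $U=\delta u$ and $\ell$ denotes
linearization. Equivalently, $\C$ consists of the fibrewise linear functions on
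the linearized equation. The vertical differential $\delta$ acts on $\Lambda\C$
and commutes with $D_x,D_t$. The ordinary exterior derivative is
\begin{equation}\label{d}
d=\delta+dx\wedge D_x+dt\wedge D_t .
\end{equation}

\begin{definition}\rm
A \emph{module} is an $\F$-space with commuting additive operators $D_x,D_t$
obeying the Leibniz rule. Its \emph{torsion} is the sum of its
finite-dimensional submodules. The \emph{$x$-torsion} is defined in the same
way using $D_x$ only. A \emph{linear covering} is a module $\N\supseteq\C$ with
$\dim\N/\C<\infty$.
\end{definition}

A basis $W=(W^j)$ of $\N$ modulo $\C$ satisfies Guthrie's equations
\begin{equation}\label{guthrie}
W_x=\bar AW+A_\circ,\qquad W_t=\bar BW+B_\circ,
\end{equation}
where $\bar\alpha=\bar A\,dx+\bar B\,dt$ is a ZCR and $A_\circ,B_\circ$ are
columns with entries in $\C$. Any module becomes torsion-free after factoring
out its torsion. Torsion-freeness plays the role that it has in linear control
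theory~\cite{F}.

\begin{proposition}\label{tensor}
Let $Z$ be a torsion-free module. Then $Y\otimes Z$ is torsion-free for every
module $Y$, and so is $\Lambda^jZ$ for $j\ge1$. If $\tilde\F$ is the function
field of a covering or of a smaller domain, then $\tilde\F\otimes Z$ is
torsion-free over $\tilde\F$. The same statements hold for $x$-torsion.
\end{proposition}

\begin{pf}
The last case corresponds to $Y=\tilde\F$. In either case, a finite-dimensional
submodule $P$ of $Y\otimes Z$ lies in $Y\otimes Z_0$ for a finite-dimensional
subspace $Z_0\subset Z$. For $w\in P$ and $\eta$ in the dual module $Y^*$,
$$
D_x\bigl((\eta\otimes1)w\bigr)=(D_x\eta\otimes1)w+(\eta\otimes1)D_xw,
$$
and likewise for $D_t$. Hence the elements $(\eta\otimes1)w$ span a submodule
contained in $Z_0$. It is zero, so $P=0$. Finally, $\Lambda^jZ$ embeds in
$Z^{\otimes j}$.
\end{pf}

We call $\E$ \emph{differentially connected} if no subdomain carries a first
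integral, that is, a nonconstant function $I$ with $D_xI=D_tI=0$.

\begin{proposition}\label{connected}
The equation $\E$ is differentially connected if and only if $\C$ is
torsion-free. Evolution systems are differentially connected. If $\E$ is an
evolution system or a covering of one, then the torsion and the $x$-torsion of
any linear covering over $\E$ coincide.
\end{proposition}

\begin{pf}
For a first integral $I$, the form $\delta I\neq0$ spans a submodule.
Conversely, a finite-dimensional submodule $P\ne0$ of $\C$ is a Pfaffian system
in finitely many coordinates, and $D_x,D_t$ project to its Cauchy
characteristic vectors. The annihilator of all Cauchy characteristic vectors
contains $P$ and is completely integrable at generic
points~\cite[Ch.~II]{EDS}. Its integrals are first integrals of $\E$.

For an evolution system, $\C$ has the basis $D_x^iU^j$. Since $D_x$ raises the
top index $i$, there is no $x$-torsion. In the last assertion, the linear
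covering contains this module, with scalars extended if necessary, as a
submodule of finite codimension. Hence its $x$-torsion $T$ is
finite-dimensional. Then $T+D_tT$ is finite-dimensional and stable under $D_x$,
so $D_tT\subseteq T$.
\end{pf}

From now on $\E$ is differentially connected. Its coverings need not be.

\section{Linearized zero-curvature representations}

Let $\g$ be a finite-dimensional Lie algebra, realized by matrices, and let $G$
be the corresponding local group. A $\g$-valued ZCR is a form
$\alpha=A\,dx+B\,dt$ with $D_tA-D_xB+[A,B]=0$. A $G$-valued function $S$
transforms it into $\alpha^S$, where $A^S=D_xS\,S^{-1}+SAS^{-1}$ and similarly
for $B$. We call $\alpha$ \emph{irreducible} if there is no subdomain on which
some $\alpha^S$ takes values in a proper subalgebra. Every ZCR reduces to an
irreducible one: take a reduction to a subalgebra of least dimension.

Denote by $\N_\alpha$ the linear covering~(\ref{W}). On the trivializing
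covering $\Theta_x=A\Theta$, $\Theta_t=B\Theta$ it is realized by
$W=\delta\Theta\,\Theta^{-1}$. Thus $\delta$ extends to $\Lambda\N_\alpha$ by
$\delta W=\frac12[W,W]$. Put $\hat W=W+\alpha$ and define $d$ by~(\ref{d}).
The formula for $\delta W$, the two equations~(\ref{W}) and the zero curvature
condition are the coefficients of $1$, $dx$, $dt$ and $dx\wedge dt$ in
\begin{equation}\label{MC}
d\hat W=\tfrac12[\hat W,\hat W].
\end{equation}

\begin{definition}\rm
A linear covering $\N$ is \emph{involutive} if $\delta$ extends to an
antiderivation of $\Lambda\N$ of degree one that has square zero and commutes
with $D_x,D_t$.
\end{definition}

The next proof rests on the local triviality of transitive Lie
algebroids~\cite{Mac}. We include the argument for it in the analytic setting.

\begin{proposition}\label{structure}
Every involutive linear covering is isomorphic, together with its differential,
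to $\N_\alpha$ for some $\g$-valued ZCR $\alpha$, with $\dim\g=\dim\N/\C$.
\end{proposition}

\begin{pf}
Formula~(\ref{d}) defines a differential on
$\Lambda(\N\oplus\F\,dx\oplus\F\,dt)$ that extends the exterior derivative.
The expressions for $dW^j$ involve finitely many coordinates $y_1,\dots,y_r$.
Hence $dy_i,W^j$ form a coframe of a transitive Lie algebroid over a polydisc
in these coordinates.

We claim that the algebroid has a frame $\sigma_i,e_a$ with anchors
$\partial/\partial y_i$ and $0$ such that
$[\sigma_i,\sigma_j]=[\sigma_i,e_a]=0$. We use induction on $r$, the case
$r=0$ being trivial. Choose $\sigma_1$ with anchor $\partial/\partial y_1$.
The condition $[\sigma_1,e]=0$ is a linear ordinary differential equation in
$y_1$. So each section given on the hyperplane $y_1=0$ extends uniquely to a
section commuting with $\sigma_1$. The elements over the hyperplane with anchor
tangent to it form a transitive algebroid. Take a frame of the required kind
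there and extend it. The anchors of the extended sections commute with
$\partial/\partial y_1$, and their brackets commute with $\sigma_1$ by the
Jacobi identity. Therefore the required relations persist off the hyperplane.

By the Jacobi identity again, the $e_a$ have constant structure coefficients.
They span a Lie algebra $\g$. If $dy_i,\theta^a$ is the dual coframe, then
$\hat W=-\theta^ae_a$ satisfies~(\ref{MC}). Write $\hat W=W'+A\,dx+B\,dt$ with
$W'\in\g\otimes\N$. The components of $W'$ form a basis of $\N$ modulo $\C$,
and (\ref{MC}) gives the assertion.
\end{pf}

\begin{proposition}\label{rigid}
Let $\alpha,\beta$ be ZCR's with values in $\g,\h$, and let $\N_\beta$ be
torsion-free. Let $\Phi:\N_\alpha\to\N_\beta$ be a morphism of modules that is
the identity on $\C$. Then $\alpha^S=\iota(\beta)$ for some gauge matrix $S$
and some homomorphism $\iota:\h\to\g$. If $\Phi$ is bijective, so is $\iota$.
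\end{proposition}

\begin{pf}
The map $\delta\Phi-\Phi\delta:\N_\alpha\to\Lambda^2\N_\beta$ is a morphism of
modules vanishing on $\C$. Its image is finite-dimensional, hence zero by
Proposition~\ref{tensor}. Thus $\Phi$ commutes with $d$. Write
$\Phi(\hat W_\alpha)=\kappa(\hat W_\beta)+\mu$, where $\kappa$ is a function
with values in the linear maps $\h\to\g$ and $\mu$ is a $\g$-valued one-form on
$\E$. Comparing terms of equal degree in $\hat W_\beta$ in~(\ref{MC}), we find
that $\kappa$ is pointwise a homomorphism and that
$$
d\kappa=\ad\mu\circ\kappa,\qquad d\mu=\tfrac12[\mu,\mu].
$$
By the Frobenius theorem, $\mu=-S^{-1}dS$ for some $S$. Then
$\iota=\Ad S\circ\kappa$ is constant, and
$\Phi(S\hat W_\alpha S^{-1}+dS\,S^{-1})=\iota(\hat W_\beta)$. The horizontal
part of this equality is $\alpha^S=\iota(\beta)$. If $\Phi$ is bijective, then
so is $\kappa$.
\end{pf}

The following is an analogue of the Ambrose--Singer holonomy theorem~\cite{AS}.

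\begin{corollary}\label{irred}
A ZCR $\alpha$ is irreducible if and only if $\N_\alpha$ is torsion-free. In
general, $\N_\alpha$ modulo its torsion is $\N_\beta$ for an irreducible ZCR
$\beta$.
\end{corollary}

\begin{pf}
The form $SWS^{-1}+\delta S\,S^{-1}$ satisfies~(\ref{W}) for $\alpha^S$. If
$\alpha^S$ lies in a proper subalgebra, the components of this form modulo the
subalgebra span a nonzero finite-dimensional submodule.

Conversely, let $T$ be the torsion of $\N_\alpha$. Since $T\cap\C=0$, the
quotient $\N=\N_\alpha/T$ is a torsion-free linear covering. The map
$T\to\Lambda^2\N$ induced by $\delta$ is a morphism of modules, so it vanishes
by Proposition~\ref{tensor}. Hence $\delta$ descends to $\Lambda\N$. By
Proposition~\ref{structure}, $\N\cong\N_\beta$, where $\beta$ has values in an
algebra of dimension $\dim\g-\dim T$. By the first paragraph, $\beta$ is
irreducible. Proposition~\ref{rigid} gives $\alpha^S=\iota(\beta)$, so $\alpha$
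is reducible if $T\ne0$.
\end{pf}

\section{Reducibility over coverings}\label{s:red}

In this section $\alpha$ is an irreducible $\g$-valued ZCR on $\E$, and
$\rho:\g\to\mathfrak{gl}_n$ is a representation. Up to gauge equivalence, every
matrix ZCR has the form $\rho(\alpha)$. Let $\tilde\E\to\E$ be a covering of
dimension $k$ with function field $\tilde\F$.

\begin{proposition}\label{key}
Let $S$ be a $\mathrm{GL}_n$-valued function on $\tilde\E$ such that
$\rho(\alpha)^S$ takes values in a subalgebra $\p\subseteq\mathfrak{gl}_n$.
Let $\xi$ be the form $\delta S\,S^{-1}$ taken modulo $\p$, and let $r\le k$ be
its rank along the fibres of the covering. Then, at a generic point, the
subalgebra
$$
\{X\in\g\mid S\rho(X)S^{-1}\in\p\}
$$
has codimension at most $r$. If $k=0$, then also $\xi=0$. If $\E$ is an
evolution system or a covering of one, it suffices to assume that $\rho(A)^S$
lies in $\p$.
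\end{proposition}

\begin{pf}
Put $A'=\rho(A)^S$ and $B'=\rho(B)^S$. The operators $\nabla_x=D_x-\ad A'$ and
$\nabla_t=D_t-\ad B'$ make $Q=\tilde\F\otimes(\mathfrak{gl}_n/\p)$ a module.
Let $\omega$ be $S\rho(W)S^{-1}$ taken modulo $\p$. Using~(\ref{W}), and
applying $\delta$ to $D_xS=A'S-S\rho(A)$, we get
\begin{equation}\label{xi}
\nabla_x\omega=S\rho(\delta A)S^{-1},\qquad
\nabla_x\xi=\delta A'-S\rho(\delta A)S^{-1}=-\nabla_x\omega
\end{equation}
modulo $\p$. The same holds with $t,B$ in place of $x,A$.

Let $Z$ consist of those $\eta\in Q^*$ for which
$\eta(\xi)\in\tilde\F\otimes\C$. It has codimension $r$ in $Q^*$. It is a
submodule, because the right-hand sides in~(\ref{xi}) have entries in
$\tilde\F\otimes\C$. By~(\ref{xi}), the map
$$
Z\to\tilde\F\otimes\N_\alpha,\qquad \eta\mapsto\eta(\omega)+\eta(\xi)
$$
is a morphism of modules. Its target is torsion-free by Corollary~\ref{irred}
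and Proposition~\ref{tensor}, so the map is zero. The components of $W$ are
independent modulo $\C$. Hence every $\eta\in Z$ vanishes on $S\rho(\g)S^{-1}$,
and the image of $S\rho(\g)S^{-1}$ in $Q$ has dimension at most $r$. If $k=0$,
then $Z=Q^*$, so $\omega=0$ and $\xi=0$.

In the evolution case $\N_\alpha$ has no $x$-torsion by
Proposition~\ref{connected}, and the proof goes through with $D_x$ alone.
\end{pf}

Let $\h\subseteq\g$ be a subalgebra with local group $H$. The equations
$\Theta_x=A\Theta$, $\Theta_t=B\Theta$ descend to the cosets $\Theta H$. We
call the resulting covering $\E_\h=\E\times G/H$ the \emph{generalized Riccati
covering}. When $\h$ has a complementary subalgebra, it is locally the covering
introduced in~\cite{M}.

\begin{proposition}\label{main}
The pullback of $\alpha$ to $\tilde\E$ is reducible to $\h$ if and only if the
projection $\tilde\E\to\E$ is locally a composition of two coverings
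$$
\tilde\E\to\E_\h\to\E .
$$
In that case $k\ge\dim\g-\dim\h$, with equality only if $\tilde\E$ is locally
isomorphic to $\E_\h$.
\end{proposition}

\begin{pf}
For a $G$-valued function $S$ on $\tilde\E$ we have
$$
D_x(S^{-1})-AS^{-1}=-S^{-1}A^S,\qquad D_t(S^{-1})-BS^{-1}=-S^{-1}B^S .
$$
Thus $\alpha^S$ lies in $\h$ if and only if $S^{-1}H$ defines a morphism
$\tilde\E\to\E_\h$. This is Marvan's criterion, applied to $\tilde\E$, and it
proves sufficiency.

It remains to show that such a morphism is a submersion on the fibres at
generic points. Up to translation by $S$, its differential along the fibres is
$-\xi$. Apply Proposition~\ref{key} to the defining representation and $\p=\h$.
The subalgebra occurring there is $S^{-1}\h S$. Hence the rank of $\xi$ along
the fibres is at least $\dim\g-\dim\h=\dim G/H$.
\end{pf}

Let $\tau(\rho)$ be the least codimension of a subalgebra of $\g$ with solvable
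image under $\rho$. Let $\nu_s(\rho)$ be the least codimension of a subalgebra
$\mathfrak n$ such that every product of $s$ operators from $\rho(\mathfrak n)$
is zero.

\begin{corollary}\label{count}
The least dimension of a covering over which $\rho(\alpha)$ is
$\mathrm{GL}_n$-gauge equivalent to a lower triangular ZCR is $\tau(\rho)$.
For a strictly block lower triangular ZCR with at most $s$ diagonal blocks it
is $\nu_s(\rho)$. For evolution systems these numbers do not change if only the
$x$-part is required to have the given form.
\end{corollary}

\begin{pf}
Proposition~\ref{key} gives the lower bounds. They are attained on $\E_\h$,
where $\h$ realizes the least codimension. In the first case we use Lie's
theorem. In the second we use the flag formed by the spans of
$\rho(\h)^j\mathbb C^n$, $0\le j\le s$.
\end{pf}

\subsection{Abelian coverings}

Write $\g^{(k)}$ for the $k$th derived algebra, with $\g^{(0)}=\g$.

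\begin{proposition}\label{abelian}
In the situation of Proposition~\ref{key}, let $\tilde\E$ be abelian. Then $\p$
contains a conjugate of $\rho(\g^{(k)})$. Consequently, $\rho(\alpha)$ becomes
triangular over some abelian covering if and only if $\rho(\g)$ is solvable,
and then it becomes trivial over some abelian covering.
\end{proposition}

\begin{pf}
We use induction on $k$, for all $\E$ at once. The case $k=0$ is contained in
Proposition~\ref{key}. Let $\E'\to\E$ be the first step of the covering, with
potential $z$.

Suppose that $\E'$ has a first integral. It must depend on $z$, so its generic
level set is a section of $\E'\to\E$. Restricting $\tilde\E$ and $S$ to this
section gives an abelian covering of dimension $k-1$, and the inductive
hypothesis applies.

Suppose now that $\E'$ is differentially connected. Reduce $\alpha$ over $\E'$
to an irreducible ZCR $\alpha'=A'dx+B'dt$ with values in $\h\subseteq\g$. It is
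enough to prove $\h\supseteq[\g,\g]$, because the inductive hypothesis can then
be applied over $\E'$.

Assume $\h\ne\g$. By Proposition~\ref{main}, $\dim\g/\h=1$, and the form $\xi$
of this reduction equals $a\,\delta z$ modulo the span of $\C$, with $a\neq0$.
Let $\chi$ be the character by which $\h$ acts on $\g/\h$. Since $D_x\delta z$
and $D_t\delta z$ belong to $\C$, formula~(\ref{xi}) gives
$$
D_xa=\chi(A')a,\qquad D_ta=\chi(B')a .
$$
If $\chi(Y)=1$ for some $Y\in\h$, the gauge matrix $\exp(-Y\log a)$ takes
$\alpha'$ into $\ker\chi$. This subalgebra has codimension two in $\g$, which
contradicts Proposition~\ref{main}. So $\chi=0$. Then $\h$ is an ideal of
codimension one and contains $[\g,\g]$.

If $\p$ is triangular, we conclude that $\rho(\g)$ is solvable. The converse,
and the trivialization, follow from Lie's theorem and~\cite[Sect.~4]{M}.
\end{pf}

\section{Guthrie's recursion operators}\label{s:ro}

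Let $\E$ be an evolution system $u_t=F$ with $m$ components, and put $D=D_x$.
A \emph{recursion operator} in Guthrie's sense, with local coefficients, is a
linear covering $\N$ together with a column $U'\in\N^m$ such that
$D_tU'=\ell_FU'$. In a basis, $U'=\bar CW+C_\circ$ with $C_\circ\in\C^m$. We
say that the operator is \emph{carried} by $\N$.

To remove redundant pseudopotentials, factor out the torsion of $\N$ and pass
to the submodule generated by $U$ and $U'$. Denote the result by $\N_R$. It is
generated by $U,U'$ already over the principal ideal domain $\F[D]$, and it has
no $x$-torsion. So it is a free $\F[D]$-module of rank $m$. If $f$ is a basis,
then
\begin{equation}\label{KL}
U=Kf,\qquad U'=Lf,\qquad aK+bL=1
\end{equation}
for some $m\times m$ matrix differential operators $K,L,a,b$. The operator $K$
is invertible as a pseudodifferential operator, and we identify the recursion
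operator with $R=LK^{-1}$. Writing $D_tf=Ef$, we have
\begin{equation}\label{time}
D_t(K)+KE=\ell_FK,\qquad D_t(L)+LE=\ell_FL,\qquad D_t(R)=[\ell_F,R].
\end{equation}
If $\lambda\in\mathbb C$ and $L-\lambda K$ is invertible, then
$(R-\lambda)^{-1}=K(L-\lambda K)^{-1}$ is again a recursion operator in the
reduced form~(\ref{KL}). We consider only such $\lambda$.

For a matrix pseudodifferential operator $Y$, let $\Pi(Y)$ be the
$\F[D]$-module generated by the rows of $Y$ modulo rows of differential
operators. Then $\N_R/\C\cong\Pi(R)$.

\subsection{The structure of nonlocal terms}

For $V\in\F^m$, let $X_V$ be the evolutionary derivation with characteristic
$V$. It acts on operators through their coefficients.

\begin{definition}\rm (\cite{C})
A differential operator $K$ is \emph{integrable} if
$$
J(\varphi,\psi):=X_{K\varphi}(K)\psi-X_{K\psi}(K)\varphi=KM(\varphi,\psi)
$$
for some bidifferential operator $M$.
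\end{definition}

The image of such an operator is closed under the Jacobi bracket. Call a subset
of $\F^m$ \emph{dense} if no nonzero row of differential operators annihilates
it. The set $\F^m$ itself is dense. For $m=1$, a set of $t$-independent
functions is dense exactly when its linear span is infinite-dimensional.

Put $P(V;K)=X_V(K)-\ell_VK$. Then
$P(K\varphi;K)=J(\varphi,\cdot)-K\ell_\varphi K$. The coefficients of the
pseudodifferential operator $K^{-1}J(\varphi,\cdot)$ are linear differential
operators in $\varphi$. Hence an invertible $K$ is integrable as soon as
\begin{equation}\label{test}
K^{-1}P(K\varphi;K)\quad\text{is differential for a dense set of }\varphi .
\end{equation}

\begin{proposition}\label{criterion}
For a recursion operator $R=LK^{-1}$ in the form~{\rm(\ref{KL})}, the following
are equivalent:

{\rm(i)} $R$ is carried by the covering~{\rm(\ref{W})} of some ZCR;

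{\rm(ii)} $K$ is integrable;

{\rm(iii)} $\N_R\cong\N_\alpha$ for an irreducible $\g$-valued ZCR $\alpha$.

\noindent In {\rm(iii)} we have $\dim\g=\dim\Pi(R)$, and the pair $(\g,\alpha)$
is unique up to isomorphism and gauge equivalence.
\end{proposition}

\begin{pf}
We first show that (ii) holds if and only if $\delta$ extends to an
antiderivation of $\Lambda\N_R$ commuting with $D$. Since $\N_R$ is free, an
antiderivation that commutes with $D$ and agrees with $\delta$ on $\F$ is given
by an arbitrary column $\delta f\in(\Lambda^2\N_R)^m$. It agrees with $\delta$
on $\C$ if and only if it annihilates $U$, that is,
$$
\delta K\wedge f+K\,\delta f=0 .
$$
Substituting two columns $\varphi,\psi$ for $f$ identifies $\Lambda^2\N_R$ with
the skew-symmetric bidifferential operators, and $\delta K\wedge f$ with $J$.
As $J$ is skew-symmetric, $M$ may be replaced by its skew-symmetric part. This
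proves the claim, with $\delta f=-M$.

(ii)$\Rightarrow$(iii). The maps $\delta^2$ and $[\delta,D_t]$ are derivations
of $\Lambda\N_R$ that vanish on $\Lambda\C$ and commute with $D$. So they are
$\F$-linear, and they map $\N_R$ onto finite-dimensional $D$-invariant
subspaces of $\Lambda^3\N_R$ and $\Lambda^2\N_R$. Both vanish by
Proposition~\ref{tensor}. Hence $\N_R$ is involutive, and
Proposition~\ref{structure} gives $\N_R\cong\N_\alpha$. Irreducibility follows
from Corollary~\ref{irred}, and uniqueness from Proposition~\ref{rigid}.

(iii)$\Rightarrow$(i) is immediate.

(i)$\Rightarrow$(ii). By Corollary~\ref{irred} we have
$\C\subseteq\N_R\subseteq\N_\beta$ for an irreducible $\h$-valued ZCR $\beta$.
Therefore
$$
\N_R=\C+\{\eta(W)\mid\eta\in I^\perp\},
$$
where $I$ is a submodule of $\F\otimes\h$ for the module structure given by
$\ad\beta$. Choose a $\mathrm{GL}(\h)$-valued function $S$ that moves $I$ to a
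constant subspace. Then $(\ad\beta)^S$ lies in the stabilizer $\p$ of that
subspace. Proposition~\ref{key} with $k=0$ shows that $I$ is an ideal and that
$\delta I\subseteq\C\otimes I$. For $\eta\in I^\perp$ we thus have
$\delta\eta\in\C\otimes I^\perp$ and $\eta([\cdot,\cdot])\in\Lambda^2I^\perp$.
Consequently
$$
\delta\bigl(\eta(W)\bigr)=\delta\eta\wedge W+\tfrac12\eta([W,W])
\in\Lambda^2\N_R .
$$
So the differential of $\Lambda\N_\beta$ restricts to $\Lambda\N_R$.
\end{pf}

We say that $R$ \emph{generates a dense commuting hierarchy} if there are
$\varphi_i\in\F^m$, $i\ge0$, such that the columns $V_i=K\varphi_i$ satisfy
$V_{i+1}=L\varphi_i$, commute pairwise, and form a dense set. For $m=1$, the
integrability of $K$ and $L-\lambda K$ in the next proposition goes back
to~\cite[Theorem~0.1]{C}.

\begin{proposition}\label{hierarchy}
If $R$ generates a dense commuting hierarchy, then $R$ and all
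$(R-\lambda)^{-1}$ satisfy the conditions of Proposition~\ref{criterion}.
\end{proposition}

\begin{pf}
Suppose a row $Y\ne0$ of differential operators annihilates all $\varphi_i$.
Since $\N_R/\C$ is finite-dimensional, $QY=Y'K$ for some scalar differential
operator $Q\ne0$ and some row $Y'$. Then $Y'\ne0$ annihilates all $V_i$, which
is impossible. So the $\varphi_i$ are dense.

Let $V$ be a linear combination of the $V_i$ with constant coefficients. It
commutes with $K\varphi_j$ and $L\varphi_j$, which means that
$$
P(V;K)\varphi_j=-KX_V(\varphi_j),\qquad P(V;L)\varphi_j=-LX_V(\varphi_j).
$$
Put $M_V=aP(V;K)+bP(V;L)$. By~(\ref{KL}), $M_V\varphi_j=-X_V(\varphi_j)$.
Density now gives $P(V;K)=KM_V$ and $P(V;L)=LM_V$. Let $K'$ be $K$ or
$L-\lambda K$, and take $V=K'\varphi_i$. Then $P(K'\varphi_i;K')=K'M_V$, so
$K'$ passes the test~(\ref{test}).
\end{pf}

The second sufficient condition refers to the operator alone. Put
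$\Lie_VR=X_V(R)-[\ell_V,R]$. Recall that $R$ is \emph{hereditary} if
$$
N(\varphi):=\Lie_{L\varphi}R-R\,\Lie_{K\varphi}R
$$
vanishes for all $\varphi\in\F^m$. The leading-term argument used below is of
the kind applied to Hamiltonian and symplectic structures in~\cite{KKV}.

\begin{proposition}\label{coprime}
Let $R$ be invertible and hereditary, and suppose that $\Pi(R)$ and
$\Pi(R^{-1})$ have no common nonzero quotient. Then $R$ and all
$(R-\lambda)^{-1}$ satisfy the conditions of Proposition~\ref{criterion}.

Every recursion operator is hereditary if
$\ell_F=\sigma D^p+\sigma_1D^{p-1}+\cdots$ with $p\ge2$ and $\sigma$ invertible
and diagonalizable.
\end{proposition}

\begin{pf}
Fix $\varphi$ and put
$$
P_0=P(L\varphi;L),\quad P_1=P(L\varphi;K)+P(K\varphi;L),\quad
P_2=P(K\varphi;K).
$$
Since $(\Lie_VR)K=P(V;L)-RP(V;K)$, we have
$0=N(\varphi)K=P_0-RP_1+R^2P_2$. Hence
$$
Y:=RP_2-P_1=-R^{-1}P_0 .
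$$
Right multiplication by $P_2$ maps $\Pi(R)$ onto $\Pi(Y)$, and right
multiplication by $P_0$ maps $\Pi(R^{-1})$ onto $\Pi(Y)$. So $\Pi(Y)=0$ and $Y$
is differential. By~(\ref{KL}), the operators
$$
M_2=K^{-1}P_2=aP_2+b(Y+P_1),\qquad M_0=L^{-1}P_0=-aY+bP_0
$$
are differential too, and $P_1=LM_2+KM_0$. Therefore
$$
P\bigl((L-\lambda K)\varphi;L-\lambda K\bigr)
=P_0-\lambda P_1+\lambda^2P_2=(L-\lambda K)(M_0-\lambda M_2).
$$
Both $K$ and $L-\lambda K$ pass the test~(\ref{test}).

For the second assertion, note that the terms containing $\ell_\varphi$ cancel
in $N(\varphi)$. So its coefficients are linear differential operators in
$\varphi$, and $N=N(f)$ is a pseudodifferential operator with coefficients in
$\N_R$. Put $\Lie_t=D_t-[\ell_F,\cdot\,]$. The Jacobi identity gives
$[\Lie_t,\Lie_V]=\Lie_{D_tV-\ell_FV}$. Together with~(\ref{time}) this yields
$\Lie_tN(\varphi)=N(D_t\varphi-E\varphi)$. Since $D_tf=Ef$, we obtain
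$D_t(N)=[\ell_F,N]$.

Suppose that $N=n_rD^r+n_{r-1}D^{r-1}+\cdots$ with $n_r\ne0$. As $p\ge2$, the
coefficients of $D^{p+r}$ and $D^{p+r-1}$ give $[\sigma,n_r]=0$ and
$$
p\,\sigma D(n_r)-r\,n_rD(\sigma)+[\sigma_1,n_r]+[\sigma,n_{r-1}]=0 .
$$
Let $\pi$ be the projection onto the kernel of $\ad\sigma$ along its image. It
commutes with multiplication by $\sigma$. Applying $\pi$ to the last equation
expresses $\pi D(n_r)$ linearly through the entries of $n_r$. The identity
$[\sigma,D(n_r)]=-[D(\sigma),n_r]$ does the same for $(1-\pi)D(n_r)$. So the
entries of $n_r$ span a nonzero finite-dimensional $D$-invariant subspace of
$\N_R$, which is impossible.
\end{pf}

\begin{remark}\rm
If $R$ is weakly nonlocal, then $\Pi(R)$ is a sum of copies of $\F$. The
assumption on quotients then says at most that $L\varphi=0$ has no nonzero
local solution. One may also replace $R$ by $R-\lambda_0$ before testing it.
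\end{remark}

\subsection{Conversion to Olver's form}

\begin{definition}\rm
The operator $R$ has \emph{Olver's form of depth $s$} over a covering
$\tilde\E$ if each entry of $R$ is a differential operator plus a finite sum of
terms
$$
a_0D^{-1}a_1\cdots D^{-1}a_j,\qquad j\le s,
$$
with all coefficients defined on $\tilde\E$. Depth one is the \emph{weakly
nonlocal} form. If any number of factors $(D-c)^{-1}$, $c\in\tilde\F$, is
allowed in place of the $D^{-1}$, we speak of a \emph{factorized form}.
\end{definition}

Let $R$ be any recursion operator, and let $\bar\alpha$ be the ZCR
in~(\ref{guthrie}) for $\N_R$. After a change of basis,
$\bar\alpha=\rho(\alpha)$ with $\alpha$ irreducible and $\g$-valued.

\begin{proposition}\label{conversion}
The least dimension of a covering over which $R$ has Olver's form of depth $s$
is $\nu_s(\rho)$. For the factorized form it is $\tau(\rho)$. Each of these
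forms is attainable over some abelian covering if and only if $\rho(\g)$ is
solvable.
\end{proposition}

\begin{pf}
We show that Olver's form of depth $s$ exists over $\tilde\E$ exactly when
$\bar A$ can be made strictly block lower triangular there, with at most $s$
diagonal blocks. Likewise, the factorized form exists exactly when $\bar A$ can
be made lower triangular. Corollary~\ref{count} and Proposition~\ref{abelian}
then complete the proof.

Regard $A_\circ,C_\circ$ as differential operators acting on $U$, so that
$R=\bar C(D-\bar A)^{-1}A_\circ+C_\circ$. In the strictly block triangular
case,
$$
(D-\bar A)^{-1}=\sum_{j<s}(D^{-1}\bar A)^jD^{-1}.
$$
Integration by parts removes the derivatives in $A_\circ$ without increasing
the depth. In the triangular case we expand in the same way around the diagonal
part of $D-\bar A$.

Conversely, consider rows of pseudodifferential operators over $\tilde\F$
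modulo rows of differential operators. Let $\Pi_i$ be the $\tilde\F$-span of
the classes of $D^{-1}a_1\cdots D^{-1}a_j\,e$, where $j\le i$ and $e$ is a unit
row. The operator $D$ sends each such class into $\Pi_{i-1}$. Hence the $\Pi_i$
are $\tilde\F[D]$-modules, and $\Pi_i/\Pi_{i-1}$ is a sum of copies of the
simple module $\tilde\F$. The same is true of any submodule of this quotient.

If $R$ has Olver's form of depth $s$, then
$\tilde\F\otimes\Pi(R)\subseteq\Pi_s$. So $\tilde\F\otimes\Pi(R)$ has a
filtration of length $s$ whose quotients have bases annihilated by $D$. Lifting
these bases makes $\bar A$ strictly block lower triangular. For a factorized
form, the finitely many tails of the terms occurring in $R$ span a module with
one-dimensional composition factors. Its submodule $\tilde\F\otimes\Pi(R)$ has
the same property, so $\bar A$ can be made triangular.
\end{pf}

Under the conditions of Proposition~\ref{criterion} we may take $\rho=\ad$.
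Coverings of dimension zero then give the following.

\begin{corollary}
Let $R$ satisfy the conditions of Proposition~\ref{criterion}, with Lie algebra
$\g$. Using local coefficients only, $R$ is weakly nonlocal if and only if $\g$
is abelian. It has Olver's form of depth $s$ if and only if $\g$ is nilpotent
of class at most $s$. It has a factorized form if and only if $\g$ is solvable.
\end{corollary}

\begin{remark}\rm
Let $\g$ be semisimple of rank $l$, with $q$ positive roots. A solvable
subalgebra lies in a Borel subalgebra, and a subalgebra of nilpotent elements
lies in the nilradical of one. Hence
$$
\tau(\ad)=q,\qquad \min_s\nu_s(\ad)=q+l,\qquad \nu_1(\ad)=2q+l .
$$
For $\mathfrak{sl}_n$ this shows that the $\frac12n(n-1)$ Riccati variables and
$n-1$ potentials used in~\cite{M} are optimal. For a symplectic algebra of
$n\times n$ matrices, $q=\frac14n^2$ Riccati variables suffice.
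\end{remark}

\section{Examples}

\begin{example}\rm
For the KdV equation $u_t=u_{xxx}+6uu_x$, the Lenard operator has $K=D$ and
$L=D^3+4uD+2u_x$. Its inverse is carried by the covering~(\ref{W}) of the
standard $\mathfrak{sl}_2$-valued ZCR~\cite[Sect.~7]{M}. Since
$\dim\Pi(R^{-1})=3$, this covering is already reduced, and
$\g=\mathfrak{sl}_2$. A nonzero nilpotent $e\in\mathfrak{sl}_2$ has
$(\ad e)^2\ne0$ and $(\ad e)^3=0$. Hence
$$
\tau=1,\qquad\nu_1=\nu_2=3,\qquad\nu_s=2\quad(s\ge3).
$$
The known formula for $R^{-1}$ has two nonlocal variables and three nested
integrations. No Olver form uses fewer variables, and any form with fewer
nested integrations needs a third variable. No Olver form has its coefficients
in an abelian covering.
\end{example}

\begin{example}\rm
The Burgers equation $u_t=u_{xx}+2uu_x$ has $R=D(D+u)D^{-1}$. Its inverse is
$U'=W^1-uW^2$, where
\begin{align*}
W^1_x&=U, & W^1_t&=U_x+2uU,\\
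W^2_x&=W^1-uW^2, & W^2_t&=uW^1-(u_x+u^2)W^2+U .
\end{align*}
These are the equations~(\ref{W}) for $W=W^1h+W^2e$, where $[h,e]=-e$ and
$$
\alpha=(uh+e)\,dx+\bigl((u_x+u^2)h+ue\bigr)\,dt .
$$
The algebra is solvable and has zero centre, so $\tau=0$, $\nu_1=2$, and
$\nu_s=1$ for $s\ge2$. Accordingly,
$$
R^{-1}=D(D+u)^{-1}D^{-1}
=D^{-1}-u\,\mathrm e^{-z}D^{-1}\mathrm e^{z}D^{-1},
$$
where $z_x=u$, $z_t=u_x+u^2$. No Olver form with local coefficients exists.
\end{example}

\begin{example}\label{counter}\rm
We now disprove the unrestricted conjecture. Consider
\begin{equation}\label{eq}
u_t=u_{xxx}-\frac{3u_{xx}^2}{4u_x}.
\end{equation}
With $v=\sqrt{u_x}$ it reads $u_t=2vv_{xx}-v_x^2$, and it implies
$v_t=v_{xxx}$. Put $V=U_x/(2v)$. The linearized equation is
\begin{equation}\label{lin}
U_t=2(vV_{xx}-v_xV_x+v_{xx}V),
\end{equation}
and it implies $V_t=V_{xxx}$. Define a pseudopotential $U'$ by
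$$
U'_x=2vV_x,\qquad U'_t=2(vV_{xxx}-v_xV_{xx}+v_{xx}V_x).
$$
These equations are compatible, since both mixed derivatives equal
$2(vV_{xxxx}+v_{xxx}V_x)$. As $U'_x/(2v)=V_x$, the second one says that $U'$
satisfies~(\ref{lin}). So $U\mapsto U'$ is a recursion operator.

With $q=u_{xx}/(2u_x)$, the element $W=U'-U_x+qU$ satisfies $W_x=q_xU$. Hence
$$
R=D-q+D^{-1}q_x,\qquad \dim\Pi(R)=1 .
$$
Suppose that $R$ is carried by the covering~(\ref{W}) of a ZCR with values in
any finite-dimensional Lie algebra. By Proposition~\ref{criterion},
$\N_R\cong\N_\alpha$ with $\dim\g=1$. Thus $D(cW+w)=\ell_A[U]$ for some
$c,A\in\F$, $c\ne0$, and $w\in\C$. The coefficient of $W$ gives $Dc=0$, so $c$
depends on $t$ only. Integration by parts then shows that $cq_x$ is the
variational derivative of $A$. By the Helmholtz condition, $\ell_{q_x}$ must be
self-adjoint. But it is a scalar operator of order three, with leading
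coefficient $1/(2u_x)$. This is a contradiction.

The operator $R$ is hereditary by the second part of
Proposition~\ref{coprime}, and (\ref{eq}) is linearizable. So neither property
implies the form~(\ref{W}), and the assumption on quotients in
Proposition~\ref{coprime} cannot be dropped.
\end{example}

\end{document}
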